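\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mK}{\mathscr{K}}
\newcommand{\mO}{\mathscr{O}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Long-range Bell correlations in the vacuum of the\\ Klein-Gordon field in 1+3 dimensions}
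\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small The vacuum of a relativistic quantum field is entangled between any two regions of space, and it violates the Bell-CHSH inequality maximally if the regions touch. Verch has asked whether some violation survives at arbitrarily large distances. We answer this question for the free Klein-Gordon field of any mass $m\ge0$. If one observer is confined to a ball of radius $R$ and the other stays outside the concentric ball of radius $CR$, with $C$ a universal constant, then the CHSH inequality holds exactly. The same is true for all Bell inequalities with a bounded number of settings and outcomes. The proof adapts the construction of Hack and Verch for gluing Gaussian states by means of domination, and combines it with a Harnack inequality for coherent states. Neither restriction can be dropped. Two wedges violate the CHSH inequality at every distance, and between any two spacelike separated regions the vacuum violates some Bell inequality with sufficiently many settings, without post-selection.}

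\tableofcontents

\section{Introduction}

Bell inequalities separate the correlations which can be explained by shared randomness from those which cannot. In quantum field theory they are violated already by the vacuum. Summers and Werner have shown that the CHSH inequality \cite{CHSH} is violated maximally for complementary wedges and, in free models, for tangent double cones \cite{SW87,SW88}. They have also shown that, in a massive theory, the excess over the classical bound decays at least exponentially with the distance of the regions. This leaves open whether the excess is small and positive, or zero.

The question was posed by Verch and is Problem 12 in the collection \cite{KW}: is a violation of the CHSH inequality possible for regions which are arbitrarily far apart, say for the massive free scalar field? The known results suggest a positive answer. For any two spacelike separated regions the vacuum is entangled and is a norm limit of states which violate the inequality \cite{HC}. It is also distillable \cite{VW}. The authors of \cite{RRS} obtain a violation at any distance for a pair of detectors, but only after local filtering, that is, on a post-selected subensemble. None of these results decides the question for the vacuum itself, and we are not aware of a later one which does.

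In this work we shall settle the problem for the free scalar field in four spacetime dimensions. The answer depends on the size of the regions and on the inequality.
\begin{enumerate}
\item For regions of fixed size the answer is negative. If one observer works in a ball of radius $R$ and the other anywhere outside the concentric ball of radius $C_nR$, then all vacuum correlations with at most $n$ settings and outcomes have a local hidden variable model (Theorem \ref{thm_local}). The constant $C_n$ does not depend on the mass.
\item If the regions may grow with their distance, the answer is positive. The CHSH inequality is violated by two wedges at any distance, and hence by sufficiently large double cones at that distance (Theorem \ref{thm_wedge}).
\item If the inequality may depend on the regions, the answer is again positive. Between any two spacelike separated open regions the vacuum violates some Bell inequality (Theorem \ref{thm_nonlocal}).
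\end{enumerate}
Thus the vacuum is Bell non-local at all distances, but for a bounded laboratory every single inequality ceases to detect this at a finite distance.

The main difficulty lies in the first statement. Cluster estimates control differences of probabilities, whereas a violation could be caused by very rare outcomes, which by the Reeh-Schlieder theorem \cite{RS} influence the distant region strongly. We therefore need to control the logarithms of probabilities. Our starting point is the gluing construction which Hack and Verch \cite{HV} introduced for non-equilibrium steady states. They split a two-point function into left, right and mixed blocks with maps composed of a propagator and a cutoff, and they obtain positivity of the glued object from the fact that some two-point functions dominate others. We apply Euclidean versions of these maps to the mixed block of the vacuum. This yields a glued state which dominates both the vacuum and the product of its two restrictions, and hence arises from either by adding weak classical noise. Smooth noise has also been used by Sanders \cite{Sanders} to produce separable states. The new step is to remove the noise again. We show that it changes a probability at most by raising it to a power close to one and multiplying it by a factor close to one. The resulting estimates are quantum analogues of the Harnack inequality of \cite{Wang} and of the hypercontractive inequalities of \cite{Nelson,Borell}.

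The second statement uses a Bell test of the type found by Hardy and Eberhard \cite{Hardy,Eberhard}. The third uses the hidden matching problem \cite{BJK,BRSW} and the relation between detector efficiency and communication complexity observed in \cite{Massar}. We make no attempt to optimise constants, and we do not treat interacting fields.

In Section \ref{sec_prelim} we fix our notation and establish the Harnack inequality. The three statements are proved in Sections \ref{sec_bounded}, \ref{sec_wedges} and \ref{sec_many}. Three self-contained computations are deferred to appendices.

\section{Preliminaries}\label{sec_prelim}

\subsection{Local algebras and Bell inequalities}

Let $m\ge0$, $\fh\doteq L^2(\bR^3)$ and $\hh\doteq(m^2-\nabla^2)^{1/2}$. Scalar products are antilinear in the first argument. On the Fock space over $\fh$, with vacuum vector $\Om$, vacuum state $\om$ and Hamiltonian $H$, we set $\Phi(\xi)\doteq a(\xi)+a^*(\xi)$ and $W(\xi)\doteq e^{i\Phi(\xi)}$. Then $\om(W(\xi))=e^{-\|\xi\|^2/2}$. For a pair $f=(f_0,f_1)$ of real test functions on $\bR^3$, the time-zero field and momentum satisfy
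\[
\phi(f_0)+\pi(f_1)=\Phi(\xi_f)\,,\qquad \xi_f\doteq 2^{-1/2}\big(\hh^{-1/2}f_0+i\hh^{1/2}f_1\big)\,.
\]
For open $O\subset\bR^3$, let $\mK(O)$ be the closed real subspace generated by the $\xi_f$ with $f$ supported in $O$, and let $\mA(O)\doteq W(\mK(O))''$. This is the von Neumann algebra of the domain of dependence of $O$. We write $\mA(\mO)$ for the usual algebra of an open spacetime region $\mO$, see \cite{Haag}.

An \emph{effect} is an operator $X$ with $0\le X\le1$. A measurement is a finite family of effects which sum to $1$. Measurements $(X_{a|i})_a$ and $(Y_{b|j})_b$ in two commuting algebras, labelled by finitely many settings $i$ and $j$, define the array
\begin{equation}\label{eq_box}
P(a,b|i,j)\doteq\om(X_{a|i}Y_{b|j})\,.
\end{equation}
This array is \emph{non-signalling}: its marginal for either observer does not depend on the setting of the other. It is called \emph{local} if it is a convex combination of deterministic arrays, in which $a$ is a function of $i$ and $b$ is a function of $j$. Equivalently, it satisfies all Bell inequalities. For two settings and two outcomes, the CHSH inequality for the observables $2X_i-1$ and $2Y_j-1$ takes the form \cite{CH}
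\begin{equation}\label{eq_CH}
\om(X_0Y_0)+\om(X_0Y_1)+\om(X_1Y_0)-\om(X_1Y_1)-\om(X_0)-\om(Y_0)\le0\,.
\end{equation}

We shall use the \emph{two-constants theorem} \cite{Ransford} for a half-disc and a half-plane. Let $F$ be holomorphic in such a domain and continuous up to the boundary. If $|F|\le M$ everywhere and $|F|\le M\eta$ on a boundary interval, with $0\le\eta\le1$, then $|F(\zeta)|\le M\eta^{h}$, where $h$ is the harmonic measure of the interval seen from $\zeta$.

\subsection{Coherent states and conditioning}

A \emph{displacement} on $O$ is a continuous real-linear map $z:\mK(O)\to\bC$. Displacements form a complex Hilbert space with $\|z\|^2\doteq\|\re z\|^2+\|\im z\|^2$. Real displacements describe coherent states. Some of these can be produced by conditioning on a measurement outside $O$, and for those H\"older's inequality compares probabilities before and after the displacement.

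\begin{proposition}\label{prop_coherent}
(1) For every displacement $z$ on $O$ there is a unique normal functional $\om_z$ on $\mA(O)$ with
\[
\om_z(W(\xi))=e^{iz(\xi)}\om(W(\xi))\,,\qquad \xi\in\mK(O)\,.
\]
The map $z\mapsto\om_z$ is entire, and $\|\om_z\|\le e^{\|z\|^2/2}$. For real $z$ there is an automorphism $\iota_z$ of $\mA(O)$ with $\om_{z'}\circ\iota_z=\om_{z'+z}$ for all $z'$. In particular $\om_z$ is then a state.

(2) Let $u,v\in\fh$ be such that $\langle u,\xi\rangle$ and $\langle v,\xi\rangle$ are real for all $\xi\in\mK(O)$, and let $z=\langle u,\cdot\rangle+i\langle v,\cdot\rangle$. For every effect $Z\in\mA(O)$ and every $r>1$,
\[
|\om_z(Z)|\le e^{r(\|u\|^2+\|v\|^2)}\,\om(Z)^{1-1/(2r)}\,.
\]
\end{proposition}

\begin{proof}
(1) Uniqueness holds because the Weyl operators span a weakly dense $*$-subalgebra. Write $z=\re\langle u,\cdot\rangle+i\re\langle v,\cdot\rangle$ with $u,v\in\mK(O)$, and let $\psi_\pm\doteq(u\pm iv)/2$. In terms of the exponential vectors $e(\psi)\doteq e^{a^*(\psi)}\Om$ we set
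\[
\om_z(Z)\doteq e^{-\langle\psi_-,\psi_+\rangle}\langle e(\psi_-),Ze(\psi_+)\rangle\,.
\]
This has the required values, since $\langle\psi_-,\xi\rangle+\langle\xi,\psi_+\rangle=z(\xi)$. It is entire because $\psi_+$ is linear and $\psi_-$ is antilinear in $z$. Its norm is at most $e^{\|\psi_+-\psi_-\|^2/2}=e^{\|v\|^2/2}$. For $v=0$ we take for $\iota_z$ the conjugation with $W(iu/2)$, which multiplies $W(\xi)$ by $e^{iz(\xi)}$.

(2) By assumption $W(v)$ and the spectral projections of $\Phi(u)$ commute with $\mA(O)$. Evaluation on Weyl operators shows that
\[
\om_z(Z)=c\,\langle W(-v)\Om,Ze^{\Phi(u)}\Om\rangle\,,\qquad c\doteq e^{(\|v\|^2-\|u\|^2)/2-i\langle v,u\rangle}\,,
\]
and $|c|\le e^{\|v\|^2}$. The scalar product is bounded by $\om(Z)^{1/2}\|Z^{1/2}e^{\Phi(u)}\Om\|$. H\"older's inequality for the joint spectral measure of $Z$ and $\Phi(u)$ gives
\[
\|Z^{1/2}e^{\Phi(u)}\Om\|^2\le\om(Z)^{1-1/r}\,\|e^{r\Phi(u)}\Om\|^{2/r}=\om(Z)^{1-1/r}e^{2r\|u\|^2}\,.\qedhere
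\]
\end{proof}

\subsection{A Harnack inequality for Euclidean sources}

Let $K_E\doteq m^2-\Delta$ on Euclidean $\bR^4$, whose points we write as $x=(\tau,\bx)$. Its Green's function is
\begin{equation}\label{eq_G}
G(x)=\mathcal G(x^2)\,,\qquad \mathcal G(s)\doteq\frac1{16\pi^2}\int_0^\infty t^{-2}e^{-s/(4t)-m^2t}\,dt\,,\qquad \re s>0\,.
\end{equation}
For spacelike $(t,\bx)$ the vacuum two-point function equals $\mathcal G(|\bx|^2-t^2)$. The Wick rotation $\tau=it$ turns $\partial_t$ into $i\partial_\tau$. Accordingly, for a function $w$ which is smooth near $\{0\}\times\operatorname{supp}f$ we set
\[
\rho_f(w)\doteq\int_{\bR^3}\big(w f_0+i\,\partial_\tau w\,f_1\big)(0,\bx)\,d\bx\,.
\]
If $f$ and $f'$ have disjoint supports, then $\langle\xi_f,\xi_{f'}\rangle$ is real and
\begin{equation}\label{eq_cross}
\langle\xi_f,\xi_{f'}\rangle=(\rho_f\otimes\rho_{f'})\big[G(x-x')\big]\,.
\end{equation}

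Consider the shell $\mS_\ell\doteq\{\ell<|x|<2\ell\}\subset\bR^4$. For a complex source $\sigma\in C_0^2(\mS_\ell)$ we define
\[
z_\sigma(\xi_f)\doteq\rho_f(G*\sigma)\,,\qquad |\sigma|_\ell\doteq(1+m\ell)\,\|\ell^3\sigma(\ell\,\cdot)\|_{C^2}\,.
\]
The complex conjugate of $z_\sigma$ belongs to the source $\overline{\sigma(-\tau,\bx)}$. Hence $\re z_\sigma$ and $\im z_\sigma$ belong to sources whose norms are at most $|\sigma|_\ell$.

\begin{proposition}\label{prop_harnack}
For every $0<\eps<1$ there are constants $L\ge100$ and $C_\eps$ such that the following holds for all $m\ge0$ and $\ell>0$. Let $O\subset\{|\bx|<\ell/L\}\cup\{|\bx|>L\ell\}$ and $\sigma\in C^2_0(\mS_\ell)$. Then $z_\sigma$ is a displacement on $O$ with $\|z_\sigma\|^2\le C_\eps|\sigma|_\ell^2$, and every effect $Z\in\mA(O)$ satisfies
\[
|\om_{z_\sigma}(Z)|\le e^{C_\eps|\sigma|_\ell^2}\,\om(Z)^{1-\eps}\,.
\]
\end{proposition}

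\begin{proof}
Let $\varrho\doteq4/\eps$. In Appendix \ref{app_family} we choose $L$ and construct displacements $z_\zeta$ on $O$ which are holomorphic in $\zeta$ near the disc $|\zeta|\le\varrho$. They have the following properties, with $C$ depending only on $\eps$.
\begin{itemize}
\item[(a)] $z_1=z_\sigma$, and $\|z_\zeta\|\le C|\sigma|_\ell$ on the disc.
\item[(b)] For imaginary $\zeta$ in the disc, $z_\zeta$ has the form required in Proposition \ref{prop_coherent}(2), with $\|u\|,\|v\|\le C|\sigma|_\ell$.
\end{itemize}
The function $F(\zeta)\doteq\om_{z_\zeta}(Z)$ is holomorphic. We apply Proposition \ref{prop_coherent} with $r=1/\eps$. For a suitable $C_\eps$ and $M\doteq e^{C_\eps|\sigma|^2_\ell}$, it gives $|F|\le M$ on the disc and $|F|\le M\om(Z)^{1-\eps/2}$ on its vertical diameter. In the right half-disc, the harmonic measure of the diameter seen from $\zeta=1$ is $1-\frac4\pi\arctan(1/\varrho)\ge1-\eps/2$. The two-constants theorem yields the claim.
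\end{proof}

\section{Bell correlations for bounded regions}\label{sec_bounded}

\subsection{Gluing of local vacua}

We consider the regions
\[
A\doteq\{|\bx|<R\}\,,\qquad B\doteq\{|\bx|>D\}\,,\qquad O\doteq A\cup B\,.
\]
Fix $\eps$ and the corresponding $L$, set $\ell_1\doteq LR$ and $\ell_2\doteq D/L$, and assume that $\Lambda\doteq\ell_2/\ell_1\ge4$. Proposition \ref{prop_harnack} then applies to $O$ for both shells $\mS_{\ell_1}$ and $\mS_{\ell_2}$. A test function $f$ in $O$ splits as $f=f_A+f_B$. Our first aim is to express the correlations between $A$ and $B$ by small sources in the two shells.

\begin{proposition}\label{prop_expansion}
There are sequences $\sigma_j\in C_0^\infty(\mS_{\ell_1})$ and $\sigma'_j\in C_0^\infty(\mS_{\ell_2})$, with supports in fixed compact sets, such that $z_j\doteq z_{\sigma_j}$ and $z'_j\doteq z_{\sigma'_j}$ are real and
\[
\langle\xi_{f_A},\xi_{f_B}\rangle=\sum_jz_j(\xi_f)z'_j(\xi_f)\,,\qquad |\sigma_j|_{\ell_1}=|\sigma'_j|_{\ell_2}\,,\qquad\sum_j|\sigma_j|_{\ell_1}\le C\Lambda^{-1/2}\,.
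\]
The constant $C$ is independent of all parameters.
\end{proposition}

\begin{proof}
Choose $\chi\in C_0^\infty(\{|x|<2\})$ equal to $1$ near $\{|x|\le1\}$. Let $\chi_1\doteq\chi(\cdot/\ell_1)$ and $\chi_2\doteq1-\chi(\cdot/\ell_2)$. These functions have disjoint supports, so the mixed block
\[
\Gamma(x,x')\doteq\chi_1(x)\chi_2(x')G(x-x')
\]
is smooth. Near $A$ we have $(\chi_1,\chi_2)=(1,0)$, and near $B$ we have $(\chi_1,\chi_2)=(0,1)$. Hence \eqref{eq_cross} gives $(\rho_f\otimes\rho_f)\Gamma=\langle\xi_{f_A},\xi_{f_B}\rangle$. Since $K_EG=0$ away from the origin,
\[
\Sigma\doteq(K_E\otimes K_E)\Gamma=\big([K_E,\chi_1]\otimes[K_E,\chi_2]\big)G(x-x')
\]
has compact support in $\mS_{\ell_1}\times\mS_{\ell_2}$. Moreover $\Gamma=(G\otimes G)*\Sigma$, because $\Gamma$ has compact support in $x$ and decays in $x'$. The operators $G[K_E,\chi_i]$ appearing here are the Euclidean counterparts of the gluing maps of \cite{HV}.

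From \eqref{eq_G}, scaling and the inequality $m^2e^{-m^2t}\le1/t$ we obtain
\[
(1+m\ell_2)^2\,|\partial^\alpha G(x)|\le C_\alpha\,\ell_2^{-2-|\alpha|}\qquad\text{for }\ell_2/2\le|x|\le3\ell_2\,.
\]
The commutators $[K_E,\chi_i]$ do not contain $m$, and in the rescaled variables they carry a factor $\ell_i^{-2}$. It follows that $\tilde\Sigma(x,x')\doteq\ell_1^3\ell_2^3\,\Sigma(\ell_1x,\ell_2x')$ is bounded in every $C^k$-norm by $C_k\Lambda^{-1}(1+m\ell_2)^{-2}$.

Pick $\chi_0\in C_0^\infty(\mS_1)$ equal to $1$ on the support of $d\chi$. Fourier expansion on $(-\pi,\pi)^8$ gives
\[
\tilde\Sigma=\sum_{k,k'\in\bZ^4}c_{kk'}\,\chi_0e^{ikx}\otimes\chi_0e^{ik'x'}\,,\qquad |c_{kk'}|\le\frac{C\Lambda^{-1}(1+m\ell_2)^{-2}}{(1+|k|)^{12}(1+|k'|)^{12}}\,.
\]
Undoing the scaling, we obtain $\Sigma=\sum_j\sigma_j\otimes\sigma_j'$ with $j=(k,k')$ and
\[
|\sigma_j|_{\ell_1}|\sigma_j'|_{\ell_2}\le C\Lambda^{-1}(1+|k|)^{-10}(1+|k'|)^{-10}\,.
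\]
The square roots of these numbers sum to at most $C\Lambda^{-1/2}$, and
$\langle\xi_{f_A},\xi_{f_B}\rangle=\sum_jz_{\sigma_j}(\xi_f)z_{\sigma_j'}(\xi_f)$. The left hand side is real, so each term may be replaced by the two terms $\re z_{\sigma_j}\re z_{\sigma'_j}-\im z_{\sigma_j}\im z_{\sigma'_j}$. Finally we discard the vanishing terms and rescale the two factors of each remaining one so that their norms agree.
\end{proof}

Let $\gamma_j$ be independent standard Gaussian variables. We define two random real displacements and a glued state on $\mA(O)$ by
\[
z^\pm\doteq2^{-1/2}\sum_j\gamma_j(z_j\pm z'_j)\,,\qquad\om_G\doteq\bE\,\om_{z^-}\,.
\]
The series converge almost surely in norm. The state $\om_G$ is Gaussian, and its two-point function dominates that of the vacuum by construction. It also dominates that of the product of the two restricted vacua, as the next result shows.

\begin{proposition}\label{prop_glued}
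For all $X\in\mA(A)$ and $Y\in\mA(B)$,
\[
\om_G(XY)=\bE\,\om_{z^-}(XY)=\bE\big[\om_{z^+}(X)\,\om_{z^+}(Y)\big]\,.
\]
\end{proposition}

\begin{proof}
Both expectations are Bochner integrals of normal functionals in $X$ for fixed $Y$, and vice versa. It is therefore enough to consider $X=W(\xi_{f_A})$ and $Y=W(\xi_{f_B})$, for which $XY=W(\xi_f)$. Apart from the common factor $\om(X)\om(Y)$, the two sides are
\[
\exp\Big(-\langle\xi_{f_A},\xi_{f_B}\rangle-\frac14\sum_j(z_j-z'_j)(\xi_f)^2\Big)\qquad\text{and}\qquad\exp\Big(-\frac14\sum_j(z_j+z'_j)(\xi_f)^2\Big)\,.
\]
They agree by Proposition \ref{prop_expansion}.
\end{proof}

We now remove the noise on both sides of this identity.

\begin{theorem}\label{thm_power}
For every $0<\delta<1$ there is a constant $C(\delta)$ such that, for all $m\ge0$, $R>0$ and $D\ge C(\delta)R$, all effects $X\in\mA(A)$ and $Y\in\mA(B)$ satisfy
\begin{equation}\label{eq_power}
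\om(XY)\le(1+\delta)\big(\om(X)\om(Y)\big)^{1-\delta}\,,\qquad\om(X)\om(Y)\le(1+\delta)\,\om(XY)^{1-\delta}\,.
\end{equation}
\end{theorem}

\begin{proof}
Take $\eps\doteq\delta/4$ and $\theta\doteq(1-\eps)^2$, and set
\[
s_j\doteq C_\eps^{1/2}|\sigma_j|_{\ell_1}\,,\qquad s\doteq\sum_js_j\,,\qquad S\doteq\sum_js_j|\gamma_j|\,.
\]
We have $z^\pm=z_\sigma\pm z_{\sigma'}$ with sources in the two shells, and $C_\eps(|\sigma|_{\ell_1}^2+|\sigma'|^2_{\ell_2})\le S^2$. Let $Z\in\mA(O)$ be an effect. We apply Proposition \ref{prop_harnack} first to $\sigma$ and the effect $\iota_{\pm z_{\sigma'}}(Z)$, and then to $\pm\sigma'$ and $Z$. This gives the upper bound in
\begin{equation}\label{eq_twosided}
e^{-S^2/\theta}\,\om(Z)^{1/\theta}\le\om_{z^\pm}(Z)\le e^{S^2}\om(Z)^\theta\,.
\end{equation}
The lower bound is the upper bound for $-z^\pm$ and the effect $\iota_{z^\pm}(Z)$.

The Cauchy-Schwarz inequality gives $S^2\le s\sum_js_j\gamma_j^2$. By Jensen's inequality, for $s<1/2$,
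\[
\bE\,e^{2S^2}\le(1-4s^2)^{-1/2}\,,\qquad\bE\,e^{-2S^2/\theta}\ge e^{-2s^2/\theta}\,.
\]
We insert \eqref{eq_twosided} for $Z=XY$, $Z=X$ and $Z=Y$ into Proposition \ref{prop_glued}. If $p$ denotes either of the numbers $\om(XY)$ and $\om(X)\om(Y)$, we find
\[
e^{-2s^2/\theta}p^{1/\theta}\le\om_G(XY)\le(1-4s^2)^{-1/2}p^\theta\,.
\]
Thus each of the two numbers is bounded by $e^{2s^2}(1-4s^2)^{-1/2}$ times the other one raised to the power $\theta^2\ge1-\delta$. Since $s^2\le C\,C_\eps L^2R/D$, the prefactor is at most $1+\delta$ once $D/R$ exceeds a constant depending only on $\delta$.
\end{proof}

\subsection{Absence of Bell violations at large distances}

The rest of the argument is classical. Closeness to a product does not by itself imply locality, because product arrays with vanishing entries lie on the boundary of the set of local arrays. The bounds \eqref{eq_power} remain informative near this boundary.

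\begin{proposition}\label{prop_box}
For every $n$ there is a $\delta_n>0$ with the following property. Let $P$ be a non-signalling array of probabilities with at most $n$ settings per observer and $n$ outcomes per setting, and with marginals $p(a|i)$ and $q(b|j)$. If all its entries satisfy
\[
P\le(1+\delta_n)(pq)^{1-\delta_n}\,,\qquad pq\le(1+\delta_n)P^{1-\delta_n}\,,
\]
then $P$ is local.
\end{proposition}

\begin{proof}
The local model is constructed in Appendix \ref{app_box}.
\end{proof}

\begin{theorem}\label{thm_local}
For every $n$ there is a constant $C_n$ such that the following holds for all $m\ge0$ and $R>0$. For any measurements in $\mA(\{|\bx|<R\})$ and in $\mA(\{|\bx|>C_nR\})$ with at most $n$ settings per observer and $n$ outcomes per setting, the vacuum correlations \eqref{eq_box} are local. In particular, the CHSH inequality \eqref{eq_CH} holds for all effects localised in $\{|\bx|<R\}$ and $\{|\bx|>C_2R\}$, respectively.
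\end{theorem}

\begin{proof}
Combine Theorem \ref{thm_power} and Proposition \ref{prop_box}, with $C_n\doteq C(\delta_n)$.
\end{proof}

Consequently, if two bounded spacetime regions are moved apart in a spatial direction, the violation of the CHSH inequality is exactly zero beyond a finite distance. This is compatible with \cite{RRS}, since the probabilities considered there are conditioned on the success of a filter.

\section{Bell correlations for wedges}\label{sec_wedges}

Theorem \ref{thm_local} requires one of the regions to be bounded. We shall now see that this is essential. Let $D>0$ and $O_\pm\doteq\{\pm x^1>D/2\}$. The domains of dependence of these half-spaces are two wedges at distance $D$.

The spaces $\mK(O_\pm)+i\mK(O_\pm)$ are dense in $\fh$. They are the domains of the closed injective antilinear operators $S_\pm:\xi'+i\xi''\mapsto\xi'-i\xi''$. We parametrise the mass shell by the transverse momentum $\bp_\perp$ and the rapidity $\vartheta$ in the $x^1$-direction, so that $\fh\cong L^2(d\vartheta\,d\bp_\perp)$. The one-particle form of the Bisognano-Wichmann theorem \cite{BW,BGL} states that
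\[
S_\pm=U_\pm\,Je^{\mp\pi\kappa}\,U_\pm^*\,,\qquad(J\xi)(\vartheta,\bp_\perp)=\overline{\xi(\vartheta,-\bp_\perp)}\,.
\]
Here $U_\pm$ are the translations by $\pm D/2$, which are multiplication operators, and the boost generator $\kappa$ is $i\partial_\vartheta$ up to a conventional sign. Let $V_\nu$ be the multiplication by $e^{\pm i\nu\vartheta}$, with the sign chosen such that $V_\nu^*\kappa V_\nu=\kappa+\nu$. Since $V_\nu$ commutes with translations,
\begin{equation}\label{eq_cool}
S_+V_\nu=e^{-\pi\nu}V_{-\nu}S_+\,,\qquad S_-V_{-\nu}=e^{-\pi\nu}V_\nu S_-\,.
\end{equation}
This identity allows us to make all occupation numbers small without changing the ratios between them and the squared pair amplitudes.

\begin{theorem}\label{thm_wedge}
For all $m\ge0$ and $D>0$, the vacuum violates the CHSH inequality for suitable effects in $\mA(O_+)$ and $\mA(O_-)$. The same holds for two balls at distance $D$, provided that their radius is large enough.
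\end{theorem}

\begin{proof}
Let $\xi\in\dom S_+$ and $\eta\in\dom S_-$ be unit vectors, and let $t\doteq e^{-\pi\nu}$ be small. We define
\[
\mathsf a\doteq\frac{a(V_\nu\xi)+a^*(S_+V_\nu\xi)}{(1-t^2\|S_+\xi\|^2)^{1/2}}\,,\qquad\mathsf b\doteq\frac{a(V_{-\nu}\eta)+a^*(S_-V_{-\nu}\eta)}{(1-t^2\|S_-\eta\|^2)^{1/2}}\,.
\]
The operator $\mathsf a$ is a complex linear combination of two fields localised in $O_+$, and $[\mathsf a,\mathsf a^*]=1$ by \eqref{eq_cool}. Hence the number operator $N_{\mathsf a}\doteq\mathsf a^*\mathsf a$ is affiliated with $\mA(O_+)$ and has spectrum $\{0,1,2,\dots\}$. The analogous statements hold for $\mathsf b$ and $O_-$. Let $X(\xi)$ and $Y(\eta)$ be the spectral projections for $N_{\mathsf a}\ge1$ and $N_{\mathsf b}\ge1$.

From \eqref{eq_cool} we obtain $\|\mathsf a\Om\|^2=t^2\|S_+\xi\|^2+O(t^4)$ and $\|\mathsf b\Om\|^2=t^2\|S_-\eta\|^2+O(t^4)$, as well as
\[
\om(\mathsf a\mathsf b)=t\,\Psi(\xi,\eta)+O(t^3)\,,\qquad\Psi(\xi,\eta)\doteq\langle\xi,S_-\eta\rangle=\langle\eta,S_+\xi\rangle\,.
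\]
The last equality expresses $\om(\mathsf a\mathsf b)=\om(\mathsf b\mathsf a)$. Every contraction in a product which is normal ordered with respect to $\mathsf a$ and $\mathsf b$ is $O(t)$, and it is $O(t^2)$ if it pairs a creator with an annihilator. By Wick's theorem, $\om(N_{\mathsf a}N_{\mathsf b})=t^2|\Psi(\xi,\eta)|^2+O(t^4)$, and normal ordered products of six factors have expectation $O(t^3)$. For integers $j,k\ge0$ we have
\[
0\le jk-1_{j\ge1}1_{k\ge1}\le j(j-1)k+jk(k-1)\,.
\]
Therefore $\om(X(\xi)Y(\eta))=t^2|\Psi(\xi,\eta)|^2+O(t^3)$. Also $\om(X(\xi))\le\|\mathsf a\Om\|^2$ and $\om(Y(\eta))\le\|\mathsf b\Om\|^2$. For $X_i=X(\xi_i)$ and $Y_j=Y(\eta_j)$, the left hand side of \eqref{eq_CH} is thus at least $t^2I+O(t^3)$, where
\begin{align*}
I\doteq\;&|\Psi(\xi_0,\eta_0)|^2-|\Psi(\xi_1,\eta_1)|^2\\
&-\big(\|S_+\xi_0\|^2-|\langle\eta_1,S_+\xi_0\rangle|^2\big)-\big(\|S_-\eta_0\|^2-|\langle\xi_1,S_-\eta_0\rangle|^2\big)\,.
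\end{align*}

It remains to find unit vectors with $I>0$. As $S_-$ is unbounded, we can pick $\eta_0\in\dom S_-$ outside the domain of $S_-^*S_-$. We then pick $\xi_0\in\dom S_+$ with $c\doteq|\Psi(\xi_0,\eta_0)|^2>0$. The linear functional $\eta\mapsto\langle S_-\eta,S_-\eta_0\rangle$ on $\dom S_-$ is unbounded, so its kernel is dense in $\fh$. We choose $\eta_1$ in this kernel, so close to $S_+\xi_0/\|S_+\xi_0\|$ that the first bracket is smaller than $c/3$. Now $S_-\eta_0$ lies in the closed hyperplane $(S_-\eta_1)^\perp$, and the dense subspace $\dom S_+$ meets this hyperplane in a dense subset. Hence we can choose $\xi_1$ with $\Psi(\xi_1,\eta_1)=0$ such that the second bracket is smaller than $c/3$ as well. Then $I>c/3$, and \eqref{eq_CH} fails for small $t$.

The balls of radius $R$ centred at $(\pm(R+D/2),0,0)$ increase to $O_\pm$. By Kaplansky's density theorem, our four effects are strong limits of effects localised in such balls. The strict violation therefore persists for some finite $R$, and then for all larger ones.
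\end{proof}

By Theorem \ref{thm_local}, the radius needed here grows at least linearly with $D$.

\section{Bell inequalities with many settings}\label{sec_many}

Finally we show that the constants $C_n$ of Theorem \ref{thm_local} cannot be chosen bounded in $n$. Let $\mO_A$ and $\mO_B$ be non-empty, open and spacelike separated. After shrinking $\mO_B$ and translating both regions, we may assume that $\mO_B$ is the double cone over a ball at time zero, and that $\mO_B+x\subset\mO_A$ for all $x$ near some $x_0$. In this section, constants may depend on the regions and on $m$.

\subsection{The cost of remote preparation}

We need a quantitative form of the Reeh-Schlieder theorem. It follows from the usual proof if the identity theorem is replaced by the two-constants theorem.

\begin{proposition}\label{prop_RS}
There is a constant $C$ such that, for all $0<\tau,\delta<1$ and all $T\in\mA(\mO_B)$ with $\|T\|\le1$, there is a $Z\in\mA(\mO_A)$ with
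\[
\|Z\Om-e^{-\tau H}T\Om\|\le\delta\,,\qquad\|Z\|\le\delta^{-C/\tau^4}\,.
\]
\end{proposition}

\begin{proof}
The set $\mathscr C\doteq\{Z\Om:Z\in\mA(\mO_A),\ \|Z\|\le1\}$ is convex, balanced and weakly compact. For a unit vector $\psi$ let $s\doteq\sup_{\mathscr C}|\langle\psi,\cdot\rangle|\le1$. Choose a basis $e_1,\dots,e_4$ of future-directed timelike vectors whose sum is $(1,\boldsymbol 0)$, and write $-x_0=\sum_ja_je_j$. With $U$ the unitary representation of the translations, consider
\[
F(\zeta_1,\dots,\zeta_4)\doteq\Big\langle\psi,U\Big(x_0+\sum_j\zeta_je_j\Big)T\Om\Big\rangle\,.
\]
By the spectrum condition, $F$ is continuous and bounded by $1$ for $\im\zeta_j\ge0$, and holomorphic in each variable in the open half-plane. On a fixed real cube around the origin we have $|F|\le s$. Seen from $a_j+i\tau$, the corresponding interval has harmonic measure at least $c\tau$. Applying the two-constants theorem to one variable after the other, we obtain with $\theta\doteq(c\tau)^4$
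\[
|\langle\psi,e^{-\tau H}T\Om\rangle|=|F(a_1+i\tau,\dots,a_4+i\tau)|\le s^\theta\le\delta+\delta^{-1/\theta}s\,.
\]
The last step follows by distinguishing the cases $s^\theta\le\delta$ and $s^\theta>\delta$. By the Hahn-Banach theorem, $e^{-\tau H}T\Om$ lies in the sum of $\delta^{-1/\theta}\mathscr C$ and the closed ball of radius $\delta$.
\end{proof}

\subsection{Non-locality at all distances}

We use the following version of the hidden matching test \cite{BJK,BRSW}. The first observer has settings $(x,x')\in\{\pm1\}^{\bZ_d}\times\{\pm1\}^{\bZ_d}$ and two outcomes, one of which we call a click. The second has settings $j\in\bZ_d$ and outcomes $(l,b)\in\bZ_d\times\{\pm1\}$. With $\bE$ denoting the uniform average over all settings, we define
\[
\mathscr B(P)\doteq\bE\sum_{l,b}\Big(b\,x_lx'_{l+j}-\frac12\Big)\,P\big(\text{click},(l,b)\,\big|\,(x,x'),j\big)\,.
\]
In Appendix \ref{app_matching} we show that, for $d\ge2$, every local array satisfies
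\begin{equation}\label{eq_HM}
\mathscr B(P)\le\sqrt2\,e^{-\sqrt{d/8}}\,.
\end{equation}
The probabilities in $\mathscr B$ are not conditioned on the click, so this is an ordinary Bell inequality.

\begin{theorem}\label{thm_nonlocal}
Let $m\ge0$, and let $\mO_A$ and $\mO_B$ be any two non-empty, open, spacelike separated regions. For a suitable $d$ there are measurements in $\mA(\mO_A)$ and $\mA(\mO_B)$ whose vacuum correlations violate \eqref{eq_HM}.
\end{theorem}

\begin{proof}
Let $k\doteq42$. Choose real test functions $f_1,\dots,f_k,g_1,\dots,g_k$ in the base of $\mO_B$ with $\int f_ig_j=\delta_{ij}$. The commuting operators $q_i\doteq\phi(f_i)$ have a centred Gaussian distribution in the vacuum. For $v\in\bR^k$ the unitary
\[
V(v)\doteq\exp\Big(-i\sum_iv_i\pi(g_i)\Big)=W(\xi_v)
\]
shifts $q$ by $v$. The vector $\xi_v$ depends linearly and injectively on $v$.

For a large even integer $N$ let $2d\doteq N^k$. We label the points of $N\cdot\{1,\dots,N\}^k$ as $v_l$ and $v'_l$ with $l\in\bZ_d$. Let $\Pi$ be the spectral projection of $q$ for the cube $\max_i|q_i|<N/2$, so that $\|(1-\Pi)\Om\|\le Ce^{-cN^2}$. Translates of this cube by different lattice points are disjoint. Hence the operators $E(v,w)\doteq V(v)\Pi V(w)^*$ form a system of matrix units in $\mA(\mO_B)$. The second observer measures the projections
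\[
Y_{l,b|j}\doteq\frac12\Big(E(v_l,v_l)+E(v'_{l+j},v'_{l+j})+b\,E(v_l,v'_{l+j})+b\,E(v'_{l+j},v_l)\Big)\,,
\]
where the complement of their sum is added to the outcome $(0,1)$.

For a setting $(x,x')$ of the first observer we define
\[
T\doteq(2d)^{-1/2}\sum_l\big(x_lV(v_l)+x'_lV(v'_l)\big)\,,\qquad\psi\doteq\frac{T\Pi\Om}{\|\Pi\Om\|}\,.
\]
Then $\|T\|\le\sqrt{2d}$, $\|\psi\|=1$ and $\|T\Om-\psi\|\le C\sqrt d\,e^{-cN^2}$. The operator
\[
Q_j\doteq\sum_{l,b}\Big(b\,x_lx'_{l+j}-\frac12\Big)Y_{l,b|j}
\]
has norm at most $3/2$, and the matrix unit relations give $Q_j\psi=\psi/2$.

Next we estimate the energy of $T\Om$. For lattice points $v,w$ we have
\[
|\langle V(v)\Om,HV(w)\Om\rangle|=|\langle\xi_v,\hh\xi_w\rangle|\,e^{-\|\xi_v-\xi_w\|^2/2}\le CN^4e^{-c|v-w|^2}\,.
\]
Since $|v-w|\ge N$ for $v\neq w$, it follows that $\langle T\Om,HT\Om\rangle\le CN^4$. For $\tau\doteq N^{-5}$, the inequality $(1-e^{-\tau H})^2\le\tau H$ then gives $\|T\Om-e^{-\tau H}T\Om\|\le CN^{-1/2}$.

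We apply Proposition \ref{prop_RS} to $T/\sqrt{2d}$ with $\delta=1/(N\sqrt{2d})$. After rescaling we obtain $Z\in\mA(\mO_A)$ with
\[
\|Z\Om-\psi\|\le CN^{-1/2}\,,\qquad\|Z\|\le M\doteq\exp(CN^{20}\log N)\,,
\]
uniformly in $(x,x')$. We let the click be described by the effect $M^{-2}Z^*Z$. Since $Z$ commutes with $Q_j$,
\[
\mathscr B(P)=M^{-2}\,\bE\,\langle Z\Om,Q_jZ\Om\rangle\ge\frac14M^{-2}
\]
for large $N$. As $\sqrt{d/8}=N^{21}/4$, this exceeds the right hand side of \eqref{eq_HM} if $N$ is large enough.
\end{proof}

\appendix

\section{Complex deformation of Euclidean sources}\label{app_family}

We construct the family $z_\zeta$ used in Proposition \ref{prop_harnack}. A dilation by $\ell$ identifies the vacuum of mass $m$ with that of mass $m\ell$ and turns $\sigma$ into $\ell^3\sigma(\ell\,\cdot)$. We may therefore assume $\ell=1$. We set $L\doteq100\,e^{\pi\varrho/2}$. All constants below depend only on $\varrho$.

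Up to a null set, the points of $\mS_1$ are parametrised by
\[
y=(|\br|\sin\varphi,\ \br\cos\varphi)\,,\qquad1<|\br|<2\,,\quad|\varphi|<\pi/2\,,\qquad dy=|\br|\cos^2\!\varphi\;d\varphi\,d\br\,.
\]
We deform the latitude $\varphi$ while keeping the weight $\sigma(y)\,dy$ fixed:
\[
y_\zeta\doteq(|\br|\sin\zeta\varphi,\ \br\cos\zeta\varphi)\,,\qquad w_\zeta(x)\doteq\int\mathcal G\big((x-y_\zeta)^2\big)\sigma(y)\,dy\,,\qquad z_\zeta(\xi_f)\doteq\rho_f(w_\zeta)\,.
\]
Squares are taken with the complex bilinear Euclidean form. Clearly $z_1=z_\sigma$.

\subsection{Bounds on the disc}

We have $y_\zeta^2=|\br|^2\ge1$, and the Hermitian norm of $y_\zeta$ is at most $2e^{\pi|\zeta|/2}$. For real $x$ with $|x|\le2/L$ or $|x|\ge L/2$, and for $\zeta$ in a neighbourhood of the disc $|\zeta|\le\varrho$, it follows that
\begin{equation}\label{eq_spacelike}
\re(x-y_\zeta)^2=|x|^2+|\br|^2-2\re(x\cdot y_\zeta)\ge\frac12\max(1,|x|^2)\,.
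\end{equation}
By \eqref{eq_G}, $|\mathcal G^{(k)}(s)|\le C_k(\re s)^{-1-k}$ uniformly in $m$. For such $x$, the function $w_\zeta(x)$ is thus holomorphic in $\zeta$ and
\[
|w_\zeta(x)|\le C\|\sigma\|_\infty(1+|x|)^{-2}\,,\qquad|\partial w_\zeta(x)|\le C\|\sigma\|_\infty(1+|x|)^{-3}\,.
\]

Choose a smooth function $\eta$ on $\bR^3$ which equals $1$ for $|\bx|\le1/L$ and $|\bx|\ge L$ and vanishes for $2/L\le|\bx|\le L/2$. Let $b_0\doteq\eta\,w_\zeta(0,\cdot)$ and $b_1\doteq\eta\,\partial_\tau w_\zeta(0,\cdot)$. Then
\[
\|\hh^{1/2}b_0\|^2\le\|b_0\|\big(\|\nabla b_0\|+m\|b_0\|\big)\le C(1+m)\|\sigma\|_\infty^2\,.
\]
Using $\hh\ge|\nabla|$ and the dual of the Sobolev embedding $\dot H^{1/2}(\bR^3)\subset L^3(\bR^3)$, we also have
\[
\|\hh^{-1/2}b_1\|\le C\|b_1\|_{L^{3/2}}\le C\|\sigma\|_\infty\,.
\]
For $f$ supported in $O$ we have $z_\zeta(\xi_f)=\int(b_0f_0+ib_1f_1)$ and $2\|\xi_f\|^2=\|\hh^{-1/2}f_0\|^2+\|\hh^{1/2}f_1\|^2$. Hence $z_\zeta$ extends continuously to $\mK(O)$, with $\|z_\zeta\|\le C|\sigma|_1$. Being bounded, and holomorphic when evaluated on a dense set of vectors, the family $z_\zeta$ is holomorphic in norm. This proves (a).

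\subsection{Imaginary values of the parameter}

Let $\zeta=is$ with $-\varrho\le s\le\varrho$, and put $\vartheta\doteq s\varphi$. By linearity it suffices to treat real $\sigma$. The point $y_\zeta$ is now the Wick rotation of the real spacetime point
\[
\hat y\doteq(|\br|\sinh\vartheta,\ \br\cosh\vartheta)\,,
\]
which is spacelike to $\{0\}\times O$ by \eqref{eq_spacelike}. We consider the one-particle vector $u=\int\phi(\hat y)\Om\,\sigma(y)\,dy$, whose Fourier transform is
\[
\hat u(\bp)=\frac{(2\pi)^{-3/2}}{\sqrt{2\hh(\bp)}}\int e^{i\Theta}\sigma(y)\,dy\,,\qquad\Theta\doteq\hh(\bp)|\br|\sinh\vartheta-\bp\cdot\br\cosh\vartheta\,.
\]
Since $|\vartheta|\le\pi\varrho/2$, there is a constant $C_0$ such that, for $|\bp|\ge C_0(1+m)$,
\[
|\nabla_{\br}\Theta|\ge|\bp|e^{-|\vartheta|}-m|\sinh\vartheta|\ge c|\bp|\,.
\]
For these momenta each $\br$-derivative of $\Theta$ is $O(|\bp|)$. For fixed $\varphi$, $\sigma(y)$ is a $C^2$-function of $\br$ with compact support in $1<|\br|<2$. Two integrations by parts in $\br$ thus give $|\hat u(\bp)|\le C\|\sigma\|_{C^2}|\bp|^{-5/2}$. For the remaining momenta we use $|\hat u(\bp)|\le C\|\sigma\|_\infty|\bp|^{-1/2}$. Together these bounds show that $u\in\fh$ and $\|u\|\le C(1+m)\|\sigma\|_{C^2}=C|\sigma|_1$.

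For $f$ supported in $O$, Fubini's theorem expresses $\langle u,\xi_f\rangle$ as an integral of the vacuum two-point function and its time derivative over spacelike separated pairs of points. There the two-point function is real and is given by $\mathcal G$. Consequently $\langle u,\xi_f\rangle$ is real and equals $\rho_f(w_\zeta)=z_\zeta(\xi_f)$. This proves (b).

\section{Construction of the local model}\label{app_box}

Suppose that Proposition \ref{prop_box} fails for some $n$. Then there is a sequence of non-local arrays which satisfy its hypotheses with $\delta\to0$. We call a pair of a setting and an outcome an \emph{event}, and denote the events of the two observers by $\alpha$ and $\beta$. We write $P(\alpha,\beta)$ for the entries and $p(\alpha)$, $p(\beta)$ for the marginals.

Passing to a subsequence, we may assume that the sets of events are fixed and that the arrays converge. By the hypotheses, the limit is the product of its marginals. We may also assume that there is a fixed total order $\prec$ on the events of both observers along which the marginals are non-decreasing. An event is \emph{rare} if its marginal tends to zero, and \emph{common} otherwise. All rare events precede all common ones. For each setting we select a common event and call it the \emph{default}.

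The idea is to account for the correlation of two events by a hidden variable attached to the rarer one. For a rare event $\alpha$ we set
\[
w_\alpha\doteq p(\alpha)-\sum_{\beta\prec\alpha}P(\alpha,\beta)\,,
\]
where the sum runs over all settings of the second observer. If $\beta_0$ is the default of any setting, then for $\delta\le1/4$ the hypotheses give
\[
P(\alpha,\beta_0)\ge c\,p(\alpha)^{4/3}\,,\qquad\sum_{\beta\prec\alpha}P(\alpha,\beta)\le2n^2p(\alpha)^{3/2}\,,
\]
with $c>0$ independent of the index in the sequence. Far out in the sequence, the first quantity dominates the second. For every setting $j$ of the second observer we therefore have
\begin{equation}\label{eq_room}
w_\alpha\ge p(\alpha)-P(\alpha,\beta_0)=\sum_{\beta\text{ in setting }j,\ \beta\neq\beta_0}P(\alpha,\beta)\ge0\,,
\end{equation}
where $\beta_0$ is the default of $j$.

If $w_\alpha>0$, we define a product array $P_\alpha$ as follows. The first observer returns $\alpha$ in the setting to which $\alpha$ belongs, and the default in all other settings. In each setting, the second observer returns a non-default event $\beta\succ\alpha$ with probability $P(\alpha,\beta)/w_\alpha$, and the default with the remaining probability. This is consistent by \eqref{eq_room}. If $w_\alpha=0$, the probabilities $P(\alpha,\beta)$ in question vanish and we omit the term. We define $w_\beta$ and $P_\beta$ for rare $\beta$ symmetrically, and set
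\[
P'\doteq P-\sum_{\alpha\text{ rare}}w_\alpha P_\alpha-\sum_{\beta\text{ rare}}w_\beta P_\beta\,.
\]
This is a non-signalling array, possibly with negative entries.

We claim that $P'$ vanishes whenever one of the two events is rare. Let $\alpha$ and $\beta$ be non-default events, one of which is rare, and suppose that $\alpha\prec\beta$. Then $\alpha$ is rare. The event $\alpha$ is returned only by $P_\alpha$ and by the $P_{\beta'}$ with $\beta'\prec\alpha$, and the latter never return $\beta$. Since $w_\alpha P_\alpha(\alpha,\beta)=P(\alpha,\beta)$, we obtain $P'(\alpha,\beta)=0$. The case $\beta\prec\alpha$ is symmetric. Moreover, the marginal of a rare $\alpha$ in $P'$ is
\[
p(\alpha)-w_\alpha-\sum_{\beta\prec\alpha}P(\alpha,\beta)=0\,.
\]
Hence $P'(\alpha,\beta_0)=0$ also for the defaults $\beta_0$. The same holds with the observers exchanged, which proves the claim.

Thus $P'$ belongs to the fixed vector space of non-signalling arrays supported on common events. This space is the tensor product of the two corresponding spaces for a single observer, so it is spanned by the deterministic arrays which use only common events. All weights $w_\alpha$ and $w_\beta$ tend to zero, so $P'$ converges to the product of the limiting marginals. This product is a combination of all the deterministic arrays just mentioned, with strictly positive coefficients. It therefore lies in the interior of the cone which they generate, and so does $P'$ far out in the sequence. But then $P$ is a non-negative combination of local arrays, with total weight $1$ by normalisation. This contradicts the choice of the sequence. \qed

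\section{The local bound for hidden matching}\label{app_matching}

It is enough to prove \eqref{eq_HM} for deterministic arrays. For such an array the second observer returns a fixed outcome $(l_j,b_j)$ in setting $j$. Let
\[
F(x,x')\doteq\frac1d\sum_jb_j\,x_{l_j}x'_{l_j+j}=x\cdot Bx'\,.
\]
The pairs $(l_j,l_j+j)$ are distinct for distinct $j$. The matrix $B$ therefore has exactly $d$ non-zero entries, each of modulus $1/d$, and $\operatorname{Tr}BB^T=1/d$. Whatever the set of settings for which the first observer clicks, we have for $\gamma\doteq\sqrt{d/2}\ge1$
\[
\mathscr B(P)\le\bE\max\Big(F-\frac12,0\Big)\le e^{-\gamma/2}\,\bE\,e^{\gamma F}\,.
\]
Let $g$ be a standard Gaussian vector in $\bR^d$. We use $\cosh t\le e^{t^2/2}$ first for the average over $x$ and then for the average over $x'$, and find
\[
\bE\,e^{\gamma F}\le\bE\,e^{\gamma^2|Bx'|^2/2}=\bE\,e^{\gamma g\cdot Bx'}\le\bE\,e^{\gamma^2|B^Tg|^2/2}=\det(1-\gamma^2BB^T)^{-1/2}\le(1-\gamma^2/d)^{-1/2}=\sqrt2\,.
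\]
This is \eqref{eq_HM}. \qed

\end{document}
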